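\documentclass[a4paper, oneside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fb}{\overline{\F}_p}
\newcommand{\Lring}{\mathcal{L}_{\mathrm{ring}}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\Htwo}{\mathrm{H}_2}
\DeclareMathOperator{\gon}{gon}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Existential undecidability over a decidable residue field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

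A field is \emph{decidable} if its first-order theory in the language of rings is decidable, and \emph{existentially decidable} if the existential part of this theory is.
One would like a complete discretely valued field to inherit these properties from its residue field.
Existential decidability is inherited in equal characteristic \cite{AF}, and decidability is inherited by unramified fields of mixed characteristic \cite{AJ}.
Dittmann \cite{Dittmann} showed that ramification changes the picture.
He constructed an existentially undecidable complete discretely valued field of mixed characteristic whose residue field is existentially decidable, and over which the solvability of one-variable equations with rational coefficients is decidable.

We show that this can happen over a residue field whose full theory is decidable, for every ramification index greater than $1$, and for equations in two variables.
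In fact, over a suitable residue field it happens in every case where it possibly can.
For a field $F$, write $\Htwo(F)$ for the set of polynomials in $\Z[X,Y]$ which have a zero in $F$.

\begin{theorem}\label{thm:intro-valued}
  For every prime $p$ there is a decidable perfect field $K$ of characteristic $p$ such that, for every complete discretely valued field $E$ of characteristic $0$ with residue field $K$, the following are equivalent:
  \begin{enumerate}
  \item some uniformiser of $E$ is algebraic over $\Q$;
  \item $E$ is decidable;
  \item $E$ is existentially decidable;
  \item $\Htwo(E)$ is decidable.
  \end{enumerate}
  For every $e \geq 2$ there is such a field $E$ of absolute ramification index $e$ for which these conditions fail.
  For all such $E$, it is decidable which polynomials in $\Q[X]$ have a zero in $E$.
\end{theorem}

Condition (1) implies (2) over any decidable perfect residue field, and it holds whenever $e=1$.
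Hence the class of undecidable fields, the range of $e$ and the number of variables are all best possible.
The same field $K$ has an analogous property for its finite extensions.

\begin{theorem}\label{thm:intro-finite}
  The field $K$ in Theorem \ref{thm:intro-valued} can be chosen such that a finite extension $L/K$ is decidable if $L = K\F_{p^n}$ for some $n$, while for every other finite extension the set $\Htwo(L)$ is undecidable.
  There are quadratic extensions of the second kind.
\end{theorem}

Koenigsmann \cite{Koenigsmann} asked whether decidability passes to finite extensions.
Thanagopal \cite{Thanagopal} gave a counterexample in characteristic $0$, in which the extension is even existentially undecidable.
In characteristic $p$, the example of \cite[Theorem 1.2]{Dittmann} has an existentially decidable base field, and it is noted there that full decidability appears to be beyond the method.

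The construction of \cite{Dittmann} uses Ershov's fields with a local-global principle for infinitely many valuations \cite{Ershov}.
We keep the idea of infinitely many independent local obstructions, but replace the henselisations by fields in which a given curve has no non-constant point.
Such \emph{curve-excluding fields} were introduced by Johnson and Ye \cite{JY} in characteristic $0$.
From them we take the use of degree bounds for morphisms to obtain first-order axioms, and the description of types by roots of polynomials.
Our curves have growing gonality, so that an equation of bounded degree meets only finitely many obstructions.
This gives a decidable theory in which no formula controls all the obstructions, and $K$ is obtained by omitting types.

\section{A family of curves}

Fix a prime $p$.
Curves are smooth, projective and geometrically integral, and a \emph{function field} over $k$ is the function field of a curve over $k$.
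The \emph{algebraic part} of a field is the relative algebraic closure of its prime field, and $F^\perf$ is the perfect hull of $F$.
Gonality always means gonality over an algebraic closure.
We use the following standard facts.
\begin{enumerate}
\item[(a)] If there is a non-constant morphism of curves $W \to C$, then $\gon(C) \leq \gon(W)$. The gonality is at most the genus plus one. See \cite[Proposition A.1]{Poonen}.
\item[(b)] If a function field over a perfect field is the compositum of two function subfields of indices $n_1, n_2$ and genera $g_1, g_2$, then its genus is at most $n_1g_1 + n_2g_2 + (n_1-1)(n_2-1)$. This is Castelnuovo's inequality \cite[Theorem 3.11.3]{Stichtenoth}.
\item[(c)] Let $C/\F_p$ be a curve of genus at least $2$, and $W$ a curve over a perfect field $k \supseteq \F_p$. If there is a non-constant $k$-morphism $W \to C$, then there is a separable one: take $p$-th roots of its coordinates for as long as possible. By Riemann--Hurwitz, a separable one has degree at most the genus of $W$, and is an isomorphism if the genera agree.
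\end{enumerate}

\begin{lemma}\label{lem:product}
  Let $C$ be a curve of genus at least $2$ over a perfect field $k$, and let $F_1F_2$ be the free compositum of regular extensions $F_1, F_2$ of $k$.
  Then $C(F_1F_2) = C(F_1) \cup C(F_2)$.
\end{lemma}
\begin{proof}
  We may assume that the $F_i$ are finitely generated.
  Since $F_i\overline k \cap F_1F_2 = F_i$, we may also assume $k = \overline k$.
  A point is then a rational map $V_1 \times V_2 \dashrightarrow C$ from a product of varieties.
  Embed $C$ into its Jacobian.
  By \cite[Chapter II, \S 1, Theorem 3]{Lang} the map has the form $\alpha_1(x_1) + \alpha_2(x_2)$.
  If neither $\alpha_i$ were constant, $C$ would be stable under the infinitely many translations by $\alpha_2(x_2) - \alpha_2(x_2')$.
  But $C$ has only finitely many automorphisms.
\end{proof}

We describe a function field $F = k(x,y)$ by an absolutely irreducible equation $f(x,y) = 0$, and its elements by quotients of polynomials in $x, y$.

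\begin{lemma}\label{lem:definable}
  Let $k$ be perfect of characteristic $p$.
  Each of the following conditions is expressed by a first-order formula in the coefficients of the data.
  The formula does not depend on $k$ and can be computed from a bound for the degrees of the data.
  \begin{enumerate}
  \item $F$ has gonality at least $\gamma$, for a given integer $\gamma$.
  \item A given polynomial over $F$ has a root in $F^\perf$.
  \item $C(F) = C(k)$, for a given curve $C/\F_p$ of genus at least $2$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $d = \deg f$, and let $z \in F$ have a pole divisor $(z)_\infty$ of degree at most $m$.
  Put $N = 2d+m+2$.
  The polynomials in $x,y$ of degree at most $N$ form a space $V \subseteq F$ of dimension at least $dN - d^2$.
  Both $V$ and $zV$ lie in the Riemann--Roch space of $ND + (z)_\infty$, where $D$ is the divisor at infinity, of degree $d$.
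  This space has dimension at most $dN + m + 1 < 2(dN-d^2)$, so $V \cap zV \neq 0$.
  Thus $z$ is a quotient of polynomials of degree at most $N$, and we can quantify over functions of bounded degree.

  This gives (1), by quantifier elimination over $\overline k$.
  In (2), a polynomial $\sum_{\nu \leq n} c_\nu Z^\nu$ with $c_n \neq 0$ has a root in $F^\perf$ if and only if $\sum c_\nu^{p^n} Z^\nu$ has a root in $F$.
  The pole divisor of such a root is bounded by the sum of those of the $(c_\nu/c_n)^{p^n}$.
  For (3) use fact (c), as the genus of $F$ is at most $d^2$.
\end{proof}

The next lemma lets us enlarge fields without creating points.

\begin{lemma}\label{lem:quadratic}
  Let $F$ be a function field over $\F_p$, and let $F_1, \dotsc, F_s$ be finite extensions of $F$, with algebraic parts $\kappa_1, \dotsc, \kappa_s$.
  For each $j$ let $\mathcal C_j$ be a finite set of curves $C/\F_p$ of gonality at least $3$ with $C(F_j) = C(\kappa_j)$.
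  Then there are separable quadratic extensions $F'/F$ of arbitrarily large genus such that, for all $j$, the field $F_jF'$ has degree $2$ over $F_j$, has algebraic part $\kappa_j$, and satisfies $C(F_jF') = C(\kappa_j)$ for all $C \in \mathcal C_j$.
\end{lemma}
\begin{proof}
  Choose a transcendental $t \in F$.
  For each $n \geq 1$ there are $2^n$ separable quadratic extensions $Q/\F_p(t)$ of genus $n$ which stay distinct over $\Fb$.
  For odd $p$ take $y^2 = \rho(t)$ with $\rho$ monic and squarefree of degree $2n+1$.
  For $p=2$ take $y^2+y = \rho(t)$ with $\rho$ of degree $2n+1$ having only terms of odd degree.
  We show that $F' = FQ$ fails to be as required for only polynomially many $Q$, as $n \to \infty$.

  Fix $j$.
  The kernel of $H^1(\Fb(t), \Z/2) \to H^1(F_j\Fb, \Z/2)$ is finite.
  So only boundedly many $Q$ lie in $F_j\Fb$, and only boundedly many give the same extension $F_jQ$.
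  Discard the $Q$ lying in $F_j\Fb$.
  For the others, $F_jQ$ is a function field over $\kappa_j$, quadratic over $F_j$, and of genus $O(n)$ by (b).

  Let $W/\kappa_j$ be the curve with function field $F_j$, and suppose that $C \in \mathcal C_j$ has a non-constant point over $F_jQ$.
  By (c), it has one given by a morphism of degree $O(n)$.
  This point is not defined over $F_j$, so it gives a closed point of $C_{F_j}$ with residue field $F_jQ$.
  Its closure $D$ in the surface $W \times C$ satisfies $D \cdot H = O(n)$ for a fixed ample class $H$, and $D$ determines $F_jQ/F_j$.
  It remains to count these divisors $D$.

  Choose ample classes $H_1, \dotsc, H_b$ forming a basis of the rational divisor classes modulo numerical equivalence.
  The integers $D \cdot H_l$ are positive, and they are $O(n)$ because $cH - H_l$ is ample for large $c$.
  Hence $O(n^b)$ numerical classes occur.
  Each contains boundedly many linear equivalence classes, because $\mathrm{Pic}^\tau$ is of finite type and $\kappa_j$ is finite.
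  Finally, two linearly equivalent divisors $D$ cut out linearly equivalent effective divisors of degree $2$ on $C_{F_j}$.
  These coincide since $\gon(C) \geq 3$, and so do their closures.
\end{proof}

By an \emph{isogeny} we mean a pair $(\Gamma, P)$ of one of the following two kinds:
$\Gamma = \mathbb G_a$ and $P \in \F_p[U]$ is a separable additive polynomial, or $\Gamma = \mathbb G_m$ and $P = U^n$ with $p \nmid n$.
We write $\ast$ for the group law of $\Gamma$.
Fix a computable list $(\Gamma_i, P_i)_{i \geq 1}$ in which every isogeny occurs infinitely often.
Put $k_0 = \F_p$, and let $k_i$ be the compositum of all extensions of $k_{i-1}$ of degree at most $\max(i, \deg P_i)$.
The $k_i$ are finite fields with union $\Fb$, and $\Gamma_i(\F_p) \subseteq P_i(\Gamma_i(k_i))$.

\begin{proposition}\label{prop:curves}
  There is a computable sequence of polynomials $g_i \in \F_p[T,Y]$, monic and separable in $Y$, such that $g_i(P_i(U), Y)$ is absolutely irreducible and the curves $C_i/\F_p$ defined birationally by these equations satisfy:
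  \begin{enumerate}
  \item $3 \leq \gon(C_1) < \gon(C_2) < \dotsb$, so that in particular $\gon(C_i) > i$;
  \item for $j < i$ there is no non-constant morphism $C_i \to C_j$ over $k_i$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  By Lemma \ref{lem:definable} the conditions can be tested.
  So it suffices to show that a suitable $g_i$ exists once $g_1, \dotsc, g_{i-1}$ have been found.

  Let $G = k_i(u)$ and $t = P_i(u)$.
  Then $C_j(G) = C_j(k_i)$ for $j<i$.
  Repeated use of Lemma \ref{lem:quadratic} gives a tower $\F_p(t) = Q_0 \subset Q_1 \subset \dotsb$ of separable quadratic extensions such that $GQ_s$ has degree $2^s$ over $G$, has algebraic part $k_i$, and satisfies $C_j(GQ_s) = C_j(k_i)$ for $j<i$.
  We can arrange that the genera satisfy $g(Q_s) \geq 2g(Q_{s-1}) + 2^s$.
  By (b), every function in $Q_s\Fb \setminus Q_{s-1}\Fb$ then has degree greater than $2^s$.
  By induction, $Q_s$ has gonality $2^s$.

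  Take $s$ large, and let $g_i(t,Y)$ be the minimal polynomial of a generator of $Q_s/\F_p(t)$ which is integral over $\F_p[t]$.
  It stays irreducible over $\Fb(u)$, and $C_i$ has function field $Q_s(u)$.
  Thus (2) holds, and (1) follows from (a).
\end{proof}

\section{A decidable theory}

Call a field $F$ of characteristic $p$ \emph{$i$-admissible} if its algebraic part is $k_i$ and, in case $i \geq 1$, we have $C_i(F) = C_i(k_i)$.
The second condition says that $\F_p(C_i)$ does not embed into $F$.
Applying powers of Frobenius, we see that $F$ is $i$-admissible if and only if $F^\perf$ is.

\begin{lemma}\label{lem:eventually}
  If $A$ is finitely generated over $\F_p$, then $Ak_i$ is $i$-admissible for all large $i$.
\end{lemma}
\begin{proof}
  The algebraic part of $A$ lies in $k_i$ for large $i$.
  Write $A\Fb = \Fb(V)$ for a variety $V$.
  A non-constant point of $C_i$ over this field induces a surjection from the Albanese variety of $V$ onto the Jacobian of $C_i$.
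  This is impossible for large $i$, as the genus of $C_i$ tends to infinity.
\end{proof}

A \emph{system} $\MM = (M_i)_{i \geq 0}$ consists of perfect $i$-admissible fields $M_i$ together with embeddings $M_0 \to M_i$.
We view it as a many-sorted structure.
An \emph{extension} of $\MM$ is a system $\MM'$ with regular field extensions $M_i'/M_i$ compatible with these embeddings.
For example, $(k_i)_{i \geq 0}$ is a system.

Let $\LL$ be the language of rings $\Lring$ together with predicates $R_{i,n}$ for $i, n \geq 0$.
We make $M_0$ an $\LL$-structure by letting $R_{i,n}(c_0, \dotsc, c_n)$ say that $\sum c_\nu Z^\nu$ has a root in $M_i$.
Extensions of systems induce $\LL$-embeddings.
A system is \emph{generic} if it satisfies the following condition for every $r \geq 1$.
\begin{enumerate}
\item[($\mathrm{G}_r$)] Let $F_0$ be a function field over $M_0$ given by a plane equation of degree at most $r$.
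  For $1 \leq i \leq r$, let $F_i$ be an $i$-admissible function field over $M_i$ containing the free compositum $F_0M_i$.
  Let $\chi$ be a quantifier-free $\LL$-formula with parameters from $M_0$ which involves the $R_{i,n}$ only for $i \leq r$.
  If $\chi$ has a solution in $F_0$ when $R_{i,n}$ refers to roots in $F_i^\perf$, then $\chi$ has a solution in $M_0$.
\end{enumerate}

\begin{proposition}\label{prop:existence}
  The generic systems are the models of a computably enumerable theory $T$.
  Every system has a generic extension.
\end{proposition}
\begin{proof}
  The class of systems is clearly computably axiomatised.
  In ($\mathrm{G}_r$), an embedding $F_0M_i \to F_i$ over $M_i$ is a non-constant solution in $F_i$ of the equation of $F_0$, and admissibility of $F_i$ means $C_i(F_i) = C_i(M_i)$.
  Fix the shape of $\chi$ and a bound for the degrees of all equations, of the embeddings, and of the solution of $\chi$.
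  By Lemma \ref{lem:definable}, the corresponding part of ($\mathrm{G}_r$) is a single sentence, which we can compute.

  The union of a chain of extensions is an extension.
  By the usual chain construction, every system therefore has an extension $\MM$ which is existentially closed in the following sense:
  a quantifier-free $\LL$-formula over $M_0$ which has a solution in some extension of $\MM$ has one in $M_0$.
  Given data as in ($\mathrm{G}_r$), put $F_i = F_0M_i$ for $i > r$.
  This field has gonality at most $r < \gon(C_i)$, so it is $i$-admissible by (a).
  Thus $(F_i^\perf)_{i \geq 0}$ is an extension of $\MM$, and ($\mathrm{G}_r$) follows.
\end{proof}

\begin{proposition}\label{prop:types}
  Let $\MM$ and $\MM'$ be generic systems.
  Every $\LL$-isomorphism $\phi \colon A \to A'$ between countable relatively algebraically closed subfields of $M_0$ and $M_0'$ is $\LL$-elementary.
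\end{proposition}
\begin{proof}
  We may assume that both systems are $\aleph_1$-saturated, and we show that these isomorphisms form a back-and-forth family.
  Let $t \in M_0 \setminus A$, and let $B$ be the relative algebraic closure of $A(t)$ in $M_0$.
  By symmetry, it suffices to extend $\phi$ to an $\LL$-embedding $B \to M_0'$.
  Indeed, the predicates $R_{0,n}$ ensure that its image is relatively algebraically closed.
  By saturation, it is enough to show that any quantifier-free $\LL$-formula $\chi$ over $A$ satisfied by a tuple $b$ in $B$ has, after applying $\phi$, a solution in $M_0'$.

  Let $A_i$ and $A_i'$ be the relative algebraic closures of $A$ in $M_i$ and of $A'$ in $M_i'$.
  An algebraic extension is determined up to isomorphism by the polynomials which have a root in it \cite[Lemma 20.6.3]{FJ}.
  So $\phi$ extends to an isomorphism $A_i \to A_i'$ for each $i$, which we treat as an identification.
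  These fields are perfect, and $M_i$ and $M_i'$ are regular over them.

  Let $\Phi$ be the finite set of non-zero polynomials over $A(b)$ to which the predicates in $\chi(b)$ are applied.
  Let $F_0 \subseteq B$ be generated over $A(b,t)$ by the roots in $M_0$ of the members of $\Phi$.
  This is a function field over $A$.
  Choose $r$ bounding both the degree of a plane equation for $F_0$ and the indices $i$ occurring in $\chi$.
  For $1 \leq i \leq r$, let $F_i \subseteq M_i$ be generated over $F_0A_i$ by the roots in $M_i$ of the members of $\Phi$.
  It is an $i$-admissible function field over $A_i$.
  As $F_i^\perf \subseteq M_i$, a member of $\Phi$ has a root in $F_i^\perf$ if and only if it has one in $M_i$.

  For $0 \leq i \leq r$, let $F_i'$ be the free compositum of $F_i$ and $M_i'$ over $A_i$.
  It is a function field over $M_i'$ containing $F_0'M_i'$, and it is $i$-admissible by Lemma \ref{lem:product}.
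  Since $F_i'/F_i$ is regular, the same members of $\Phi$ have roots in $(F_i')^\perf$ as in $F_i^\perf$.
  Now ($\mathrm{G}_r$) for $\MM'$ gives a solution of $\chi$ in $M_0'$.
\end{proof}

\begin{corollary}\label{cor:decidable}
  The fields $M_0$, for generic systems $\MM$, all have the same $\Lring$-theory $T_0$, and $T_0$ is decidable.
  Its models are perfect and have algebraic part $\F_p$.
\end{corollary}
\begin{proof}
  Apply Proposition \ref{prop:types} to the identity of $\F_p$, on which the $R_{i,n}$ are determined by $k_i$.
  Thus $T$ decides every $\Lring$-sentence about $M_0$, and $T$ is consistent and computably enumerable.
\end{proof}

Given $j$-admissible fields $B_j$ with embeddings $B_0 \to B_j$, we call a generic extension of the system $(B_j^\perf)_{j \geq 0}$ a \emph{generic system over $(B_j)$}.
One always exists, by Proposition \ref{prop:existence}.
The next lemma says that a formula depends on only a finite part of a system.

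\begin{lemma}\label{lem:finite-data}
  Let $\MM$ be generic, and let $a$ be a tuple in $M_0$ satisfying an $\Lring$-formula $\psi$.
  Then there are
  \begin{itemize}
  \item an integer $r \geq 0$ and a finite extension $A_0 \subseteq M_0$ of $\F_p(a)$,
  \item finite extensions $A_j \subseteq M_j$ of $A_0k_j$, with $A_j = A_0k_j$ for $j > r$, and
  \item finite Galois extensions $N_j/A_j$ for $j \leq r$,
  \end{itemize}
  with the following property.
  Let $(B_j)_{j \geq 0}$ be $j$-admissible fields with embeddings $B_0 \to B_j$.
  Suppose that for $0 \leq j \leq r$ we have $A_j \subseteq B_j$, compatibly with the embeddings, and $B_j \cap N_j = A_j$.
  Then $M_0' \models \psi(a)$ for every generic system $\MM'$ over $(B_j)$.
\end{lemma}
We call such families $(B_j)$ \emph{permitted}.
The family $(A_j)$ is itself permitted.
\begin{proof}
  Let $B$ be the relative algebraic closure of $\F_p(a)$ in $M_0$.
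  By Proposition \ref{prop:types}, $T$ and the quantifier-free $\LL$-diagram of $B$ together imply $\psi(a)$.
  By compactness a finite part of the diagram suffices.
  This part consists of $\Lring$-statements about finitely many elements of $B$, and of statements on whether the members of a finite set $\Phi \subseteq B[Z] \setminus \{0\}$ have roots in $M_0, \dotsc, M_r$.

  Let $A_0$ be generated by $a$, these elements, the coefficients of the members of $\Phi$, and their roots in $M_0$.
  For $j \leq r$, let $A_j$ be generated over $A_0k_j$ by their roots in $M_j$.
  Let $N_j$ be the maximal separable subextension of the splitting field of $\Phi$ over $A_j$.

  If a member of $\Phi$ has a root in $M_j$, then it has one in $A_j \subseteq M_j'$.
  Conversely, suppose that it has a root $z \in M_j'$.
  Then $z \in B_j^\perf$ by regularity, so that $z^{p^m} \in B_j \cap N_j = A_j$ for large $m$.
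  As $M_j$ is perfect, there is a root in $M_j$.
  So the finite part of the diagram holds in $\MM'$.
\end{proof}

\section{Existential undecidability}

We now show that certain questions about plane curves are never all settled by one formula.
In this section formulae are $\Lring$-formulae, consistency and implication are taken modulo $T_0$, and $K$ denotes the ambient model when we describe a formula.

We twice need to remove an inequality.
Let $H \in \Z[X,Y]$ be monic of degree $\delta \geq 1$ in $Y$, and let $0 \neq d \in \Z[X]$.
The polynomial
\begin{equation}\label{eq:inequality}
  d(X)^\delta \, H\bigl(X, Y - 1/d(X)\bigr) \in \Z[X,Y]
\end{equation}
takes the value $(-1)^\delta$ wherever $d$ vanishes.
So it has a zero in a given field if and only if $H$ has a zero $(x,y)$ there with $d(x) \neq 0$.

For a tuple $x$ of length $n \geq 2$, put $f_x = Z^n + x_1Z^{n-1} + \dotsb + x_n$.
Let $\nu_n(x)$ be the formula saying that $f_x$ is irreducible over $K$ and has no root in $K\F_{p^n}$.
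It implies that $f_x$ has no root in $K\Fb$.

\begin{lemma}\label{lem:indep-extension}
  If $\psi(x)$ is consistent and implies $\nu_n(x)$, then there is $G \in \Z[X,Y]$ such that $\psi(x)$ is consistent both with the formula ``$G$ has a zero in $K[Z]/(f_x)$'' and with its negation.
\end{lemma}
\begin{proof}
  Take a realisation $a$ of $\psi$ in a generic system $\MM$, and apply Lemma \ref{lem:finite-data}.
  Let $\alpha$ be a root of the separable polynomial $f_a$.
  By Lemma \ref{lem:eventually}, we can choose $i > r$ such that $A_0(\alpha)k_i$ is $i$-admissible.
  Using \eqref{eq:inequality}, choose $G$ which has a zero in a field of characteristic $p$ if and only if $g_i(P_i(U),Y)$ has a zero $(u,y)$ there with $u^{|k_i|} \neq u$.
  Thus $G$ has no zero in an $i$-admissible field, but has one in every field containing $\F_p(C_i)$.

  First let $B_i = A_0(\alpha)k_i$, and $B_j = A_j$ for $j \neq i$.
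  This family is permitted.
  In a generic system $\MM'$ over it, $\psi(a)$ holds and the field $M_0'[Z]/(f_a)$ embeds into $M_i'$.
  So $G$ has no zero in this field.

  Now let $V$ be the Weil restriction of $C_i$ from $A_0(\alpha)$ to $A_0$, and put $B_j = A_j(V)$ for all $j$.
  The field $B_0[Z]/(f_a)$ contains a copy of $\F_p(C_i)$, and $B_j/A_j$ is regular.
  So it suffices to show that $C_j(B_j) = C_j(A_j)$ for $j \geq 1$, since then the family is permitted.
  For this we may replace $A_j$ by its perfect hull.

  Let $\Omega$ be an algebraic closure of $A_j$.
  The field $\Omega(V)$ is a free compositum of copies of $\Omega(C_i)$, indexed by the roots of $f_a$ and permuted accordingly by $\mathrm{Gal}(\Omega/A_j)$.
  By Lemma \ref{lem:product}, a point in $C_j(B_j) \setminus C_j(A_j)$ is defined over exactly one of these copies.
  The corresponding root of $f_a$ is Galois invariant, so it lies in $A_j$, and the point lies in $C_j(A_j(C_i))$.
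  By Lemma \ref{lem:product} again, the point comes from a non-constant morphism $C_i \to C_j$ over $k_j$.
  Proposition \ref{prop:curves} excludes this for $j \neq i$.
  For $j = i$, the polynomial $f_a$ would have a root in $(A_0k_i)^\perf \subseteq M_0\Fb$, contrary to $\nu_n(a)$.
\end{proof}

Let $\mathcal G$ be the set of $g \in \F_p[T,Y]$ which are monic, of positive degree and separable in $Y$.

\begin{lemma}\label{lem:indep-element}
  If $\psi(x)$ is a consistent formula in one variable which implies $x^p \neq x$, then there is $g \in \mathcal G$ such that $\psi(x)$ is consistent both with $\exists y\,(g(x,y) = 0)$ and with its negation.
\end{lemma}
\begin{proof}
  Apply Lemma \ref{lem:finite-data} to a realisation $t$ of $\psi$, which is transcendental.
  We may enlarge $r$ so that $r \geq 2[A_0 : \F_p(t)]$.
  By Lemma \ref{lem:quadratic}, there is a separable quadratic extension $Q/\F_p(t)$ such that $A_jQ$ is $j$-admissible and quadratic over $A_j$ for $0 \leq j \leq r$.
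  Taking the genus of $Q$ large ensures that $Q$ lies in no $N_j$, so that $A_jQ \cap N_j = A_j$.
  For $j > r$, the field $A_jQ = A_0Qk_j$ has algebraic part $k_j$ and gonality at most $r$, so it is also $j$-admissible.

  Thus both $(A_jQ)$ and $(A_j)$ are permitted.
  Let $g(t,Y)$ be the minimal polynomial of a generator of $Q$ which is integral over $\F_p[t]$.
  It has a root in $M_0'$ if $\MM'$ is generic over $(A_jQ)$, and none if $\MM'$ is generic over $(A_j)$.
\end{proof}

For an isogeny $(\Gamma,P)$ and $x \in \Gamma(K)$, let $\langle x \rangle$ be the subgroup generated by $x$, and put
\[ \Theta^-(x) = x \ast P(\Gamma(K)), \qquad
   \Theta^+(x) = \bigl(\langle x \rangle \ast \Gamma(\F_p) \ast P(\Gamma(K))\bigr) \setminus \F_p . \]
Both sets are uniformly definable from $x$, since $\Gamma(K)/P(\Gamma(K))$ has bounded exponent.
Let $\nu_{\Gamma,P}(x)$ be the formula saying that $x \in \Gamma(K)$ and $x \notin \Gamma(\F_p) \ast P(\Gamma(K))$.

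\begin{lemma}\label{lem:indep-coset}
  If $\psi(x)$ is consistent and implies $\nu_{\Gamma,P}(x)$, then there is $g \in \mathcal G$ such that $\psi(x)$ is consistent with ``$g$ has no zero in $\Theta^+(x) \times K$'', and also with ``$g$ has a zero in $\Theta^-(x) \times K$''.
\end{lemma}
\begin{proof}
  Apply Lemma \ref{lem:finite-data} to a realisation $t \in M_0$ of $\psi$, and let $u_0$ be a solution of $P(u_0) = t$ in an algebraic closure.
  We first claim that $u_0 \notin M_0\Fb$.
  Otherwise, let $\sigma$ be the Frobenius generator of $\mathrm{Gal}(M_0\Fb/M_0)$.
  Then $\sigma u_0 = u_0 \ast \zeta$ with $\zeta \in \ker P \subseteq \Gamma(\Fb)$.
  Choose $c \in \Gamma(\Fb)$ with $c^p = c \ast \zeta$.
  Then $u_0 = c \ast u_1$ with $u_1 \in \Gamma(M_0)$, and $t = P(c) \ast P(u_1)$.
  Thus $P(c) \in \Gamma(M_0) \cap \Gamma(\Fb) = \Gamma(\F_p)$, contradicting $\nu_{\Gamma,P}(t)$.

  Choose $i > r$ such that $(\Gamma_i,P_i) = (\Gamma,P)$ and $A_0(u_0)k_i$ is $i$-admissible, and let $g = g_i$.

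  The family given by $B_i = A_0(u_0)k_i$ and $B_j = A_j$ for $j \neq i$ is permitted.
  Let $\MM'$ be generic over it.
  The group $P(\Gamma(M_i'))$ contains $t$ and $\Gamma(\F_p)$, so it contains the subset $\Theta^+(t)$ of $M_0'$.
  A zero of $g$ in $\Theta^+(t) \times M_0'$ would thus give a zero $(u,y)$ of $g(P(U),Y)$ in $M_i'$ with $u$ transcendental.
  This is impossible, as $M_i'$ is $i$-admissible.

  For the second assertion, let $W/A_0$ be the curve given by $g(t \ast P(U), Y) = 0$.
  Over $A_0(u_0)$ there is an isomorphism
  \[ \theta \colon W \to C_i, \qquad (U,Y) \mapsto (u_0 \ast U, Y). \]
  Put $B_j = A_j(W)$ for all $j$.
  In a generic system over this family, the generic point of $W$ gives a zero of $g$ with first coordinate in $\Theta^-(t)$.
  As before, it remains to show that there is no non-constant morphism $W \to C_j$ over $A_j^\perf$.
  For $j > i$ this follows by comparing gonalities.

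  Let $j < i$, and put $A' = A_j(u_0)^\perf$.
  The algebraic part $\kappa$ of $A'$ has degree at most $\deg P$ over $k_j$, so $\kappa \subseteq k_i$.
  A non-constant morphism $W \to C_j$ would give one from $C_i$ to $C_j$ over $A'$.
  By Lemma \ref{lem:product} the latter is defined over $\kappa$, contrary to Proposition \ref{prop:curves}.

  Finally let $j = i$.
  By (c), a non-constant morphism would give an isomorphism $\pi \colon W \to C_i$ over $A_i^\perf \subseteq M_0\Fb$.
  The automorphism $\theta\pi^{-1}$ of $C_i$ is defined over $\Fb$, by Lemma \ref{lem:product}.
  So $\theta$ is defined over $M_0\Fb$, and hence $u_0 \in M_0\Fb$.
  This contradicts the claim above.
\end{proof}

For a field $K$ of characteristic $p$ and $\Theta \subseteq K$, let $\mathcal G(\Theta)$ be the set of $g \in \mathcal G$ with a zero in $\Theta \times K$.

\begin{theorem}\label{thm:K}
  There is a countable model $K$ of $T_0$ with the following properties.
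  \begin{enumerate}
  \item If $L/K$ is finite and $L \not\subseteq K\Fb$, then $\Htwo(L)$ is undecidable.
  \item If $t \in K \setminus \F_p$, then $\mathcal G(\{t\})$ is undecidable.
  \item If $(\Gamma,P)$ is an isogeny, $t \in \Gamma(K)$ and $\Theta^-(t) \subseteq \Theta \subseteq \Theta^+(t)$, then $\mathcal G(\Theta)$ is undecidable.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Consider the following partial types.
  \begin{itemize}
  \item For $n \geq 2$ and decidable $S \subseteq \Z[X,Y]$: the type saying that $\nu_n(x)$ holds and $\Htwo(K[Z]/(f_x)) = S$.
  \item For decidable $S \subseteq \mathcal G$: the type saying that $x^p \neq x$ and $\mathcal G(\{x\}) = S$.
  \item For an isogeny $(\Gamma,P)$ and decidable $S \subseteq \mathcal G$: the type saying that $\nu_{\Gamma,P}(x)$ holds and $\mathcal G(\Theta^-(x)) \subseteq S \subseteq \mathcal G(\Theta^+(x))$.
  \end{itemize}
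  There are countably many of them.
  By Lemmas \ref{lem:indep-extension}, \ref{lem:indep-element} and \ref{lem:indep-coset}, none is implied by a consistent formula.
  The Omitting Types Theorem \cite[Theorem 7.2.1]{Hodges} gives a countable model $K$ omitting all of them.
  This yields (1), as $K$ is perfect, and (2).
  It also yields (3), since the hypothesis there makes $\Theta^-(t)$ disjoint from $\F_p$, which is to say that $\nu_{\Gamma,P}(t)$ holds.
\end{proof}

From now on $K$ is a field as in Theorem \ref{thm:K}.
It is decidable by Corollary \ref{cor:decidable}.

\begin{remark}\label{rem:algebraic}
  If $F$ is decidable and $\alpha$ is algebraic over the prime field, then $F(\alpha)$ is decidable (compare \cite{Koenigsmann}).
  Indeed, the coefficients of the minimal polynomial of $\alpha$ over $F$ are algebraic over the prime field, so their type in $F$ is isolated.
  Naming them preserves decidability, and then $F(\alpha)$ is interpretable.
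\end{remark}

\begin{remark}\label{rem:nonconstant}
  The fields $k_i(t)$ are $i$-admissible.
  In a generic system over them, $M_0$ is regular over $\F_p(t)^\perf$.
  Hence $Z^2 - Z - t$ has no root in $M_0\F_{p^2}$, and $t \notin \F_p^\times (M_0^\times)^e$ for $e \geq 2$ prime to $p$.
  Each of these conditions is first-order, so each is also satisfied by some non-zero element of $K$.
\end{remark}

Theorem \ref{thm:intro-finite} follows from Theorem \ref{thm:K}(1) and these two remarks.

\section{Complete valued fields with residue field \texorpdfstring{$K$}{K}}

Let $(E,v)$ be a complete discretely valued field of characteristic $0$ with residue field $K$.
We normalise $v$ to have value group $\Z$, put $e = v(p)$, and write $\mathcal O$ for the valuation ring and $\overline z$ for the residue of $z \in \mathcal O$.
For $h \in \Q(X)$, let $D_h$ be the set of uniformisers $x$ of $E$ with $h(x) \in \mathcal O$, and put
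\[ \Theta_h = \{ \overline{h(x)} \colon x \in D_h \} \subseteq K. \]

Our plan is to approximate the uniformisers of $E$ by algebraic numbers as well as possible, and to read off a transcendental residue from the error.
The effect of a change of uniformiser is governed by additive polynomials.
This goes back to Krasner, and we follow the calculation in \cite[Section 2]{Monge}.

\begin{lemma}\label{lem:structure}
  Suppose that no uniformiser of $E$ is algebraic over $\Q$.
  Then there are $h \in \Q(X)$ and $t \in K \setminus \F_p$ such that either $\Theta_h = \{t\}$, or $\Theta^-(t) \subseteq \Theta_h \subseteq \Theta^+(t)$ for some isogeny $(\Gamma,P)$.
\end{lemma}
\begin{proof}
  Suppose first that $\overline{x^e/p} \notin \F_p$ for all uniformisers $x$, and let $h = X^e/p$.
  Then $\Theta_h$ is a coset of $(K^\times)^e$ which is disjoint from $\F_p$.
  As $K$ is perfect, we can take $\Gamma = \mathbb G_m$ and $P = U^n$, where $n$ is the prime-to-$p$ part of $e$.

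  Otherwise, there are a uniformiser $x$ and a monic Eisenstein polynomial $f \in \Z[X]$ of degree $e$ with $v(f(x)) > e$.
  For any such pair, the non-zero terms of $f'(x)$ have distinct values modulo $e$, so $v(f'(x)) \leq v(e) + e - 1$.
  A root of $f$ in $E$ would be an algebraic uniformiser.
  By Hensel's Lemma, $v(f(x))$ is therefore bounded independently of the pair.
  Choose $f = \sum f_iX^i$ and $x_0$ for which $N = v(f(x_0))$ is maximal, and put
  \[ h = f/X^N, \qquad t = \overline{h(x_0)}. \]
  Then $D_h$ consists of the uniformisers $x$ with $v(f(x)) = N$.

  Call a uniformiser $y$ \emph{close} if $v(f(y)) > e$, or equivalently if $\overline{y^e/p} = \overline{-f_0/p}$.
  All elements of $D_h$ are close.
  For a non-zero integer $a$ and close $y$, the residue of $a/y^{v(a)}$ lies in $\F_p^\times$ and does not depend on $y$.

  \emph{Step 1: $\Theta_h$ is disjoint from $\F_p$.}
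  Write $N = qe + l$ with $0 \leq l < e$.
  If $x \in D_h$ and $\overline{h(x)} \in \F_p$, then $v(f(x) - cp^qx^l) > N$ for some $c \in \Z$.
  Since $N > e$, the polynomial $f - cp^qX^l$ is again Eisenstein.
  This contradicts the maximality of $N$.

  \emph{Step 2: leading coefficients in $\Z[x_0]$.}
  By division with remainder, any $z \in \Z[x_0]$ has the form $z'f(x_0) + \sum_{i<e} a_ix_0^i$ with $z' \in \Z[x_0]$ and $a_i \in \Z$.
  The non-zero terms $a_ix_0^i$ have distinct values.
  Hence
  \begin{equation}\label{eq:leading}
    \overline{z/x_0^{v(z)}} \in \F_p \quad \text{if } v(z) < N, \qquad
    \overline{z/x_0^N} \in \F_p t + \F_p \quad \text{if } v(z) \geq N.
  \end{equation}

  \emph{Step 3: changing the uniformiser.}
  For close $y$ we have
  \[ f(y(1+z)) = f(y) + \sum_{j=1}^e b_j(y) z^j, \qquad b_j(y) = \sum_{i=j}^e \binom ij f_i y^i. \]
  The non-zero terms of $b_j(y)$ have distinct values modulo $e$.
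  So $n_j = v(b_j(y))$ and $c_j = \overline{b_j(y)/y^{n_j}} \in \F_p^\times$ do not depend on $y$.
  For $k \geq 1$ put
  \[ \mu(k) = \min_j (n_j + jk), \qquad S_k = \sum_{j \colon n_j + jk = \mu(k)} c_jU^j \in \F_p[U] \setminus \{0\}. \]
  For $u \in \mathcal O$, the difference $f(y(1+y^ku)) - f(y)$ then has value at least $\mu(k)$, and
  \begin{equation}\label{eq:taylor}
    \overline{\bigl(f(y(1+y^ku)) - f(y)\bigr)/y^{\mu(k)}} = S_k(\overline u).
  \end{equation}

  The polynomial $S_k$ is additive.
  To see this, let $j'$ be the largest power of $p$ dividing $j$.
  We have $\binom ij \binom j{j'} = \binom i{j'} \binom{i-j'}{j-j'}$, and $\binom j{j'}$ is prime to $p$.
  Thus $n_j \geq n_{j'}$, and $U^j$ can occur in $S_k$ only if $j = j'$.

  Let $m \geq 1$ be minimal with $\mu(m) \geq N$.
  Put $P = S_m$ if $\mu(m) = N$, and $P = 0$ otherwise.
  By \eqref{eq:taylor} and the maximality of $N$, for $y \in D_h$ and $u \in \mathcal O$ we have
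  \begin{equation}\label{eq:shift}
    y(1+y^mu) \in D_h, \qquad \overline{h(y(1+y^mu))} = \overline{h(y)} + P(\overline u).
  \end{equation}
  In particular $t + P(K) \subseteq \Theta_h$.

  \emph{Step 4: $\Theta_h \subseteq \F_pt + \F_p + P(K)$.}
  Let $x \in D_h$.
  Then $\overline{x/x_0}$ is an $e$-th root of unity in $K$, so it lies in $\F_p$.
  Hence we can write $x = y(1+y^ku)$ with a uniformiser $y \in \Z[x_0]$, an integer $1 \leq k \leq m$, and $u \in \mathcal O$.
  Do so with $k$ maximal.
  Note that $y$ is close and $\overline{y/x_0} \in \F_p^\times$.

  Suppose that $k < m$.
  Then $\overline u \notin \F_p$, since otherwise replacing $y$ by $y(1+cy^k)$, for a suitable $c \in \Z$, would increase $k$.
  So $\overline u$ and $S_k(\overline u)$ are transcendental.
  As $\mu(k) < N = v(f(x))$, equation \eqref{eq:taylor} shows that $f(y)/y^{\mu(k)}$ has residue $-S_k(\overline u)$.
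  This contradicts \eqref{eq:leading} for $z = f(y)$.

  Thus $k = m$, and so $v(f(y)) \geq N$ and $y \in D_h$.
  By \eqref{eq:leading} we have $\overline{h(y)} \in \F_pt + \F_p$, and \eqref{eq:shift} completes the step.

  If $P \neq 0$, we may replace it by a separable additive polynomial with the same image on the perfect field $K$.
  The lemma then holds with $\Gamma = \mathbb G_a$.
  If $P = 0$, Steps 1 and 4 give $\Theta_h \subseteq \F_p^\times t + \F_p$.
  In this case $h^\ast = (h^p - h)^{p-1}$ satisfies $D_{h^\ast} = D_h$, and $\Theta_{h^\ast}$ consists of the single transcendental element $(t^p-t)^{p-1}$.
\end{proof}

\begin{lemma}\label{lem:lifting}
  Let $h \in \Q(X)$ be such that $\Theta_h$ is non-empty and disjoint from $\F_p$.
  Then $\mathcal G(\Theta_h)$ is many-one reducible to $\Htwo(E)$.
\end{lemma}
\begin{proof}
  The hypothesis implies that $h$ is non-constant and that all elements of $D_h$ are transcendental over $\Q$.
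  Fix $n > e$ prime to $p$.
  An element $w \in E$ lies in $\mathcal O$ if and only if $1 + pw^n$ is an $n$-th power.
  Indeed, one direction is Hensel's Lemma, and for $v(w) < 0$ the value $e + nv(w)$ of $1+pw^n$ is not divisible by $n$.
  Put $w_1 = X^e/p$, $w_2 = p/X^e$ and $w_3 = h$.
  Then $D_h$ is the set of $x$ for which all $w_l(x)$ are defined and all $1 + pw_l(x)^n$ are $n$-th powers.

  Given $g \in \mathcal G$, choose a lift $\tilde g \in \Z[T,Y]$ which is monic in $Y$.
  For $x \in D_h$ the polynomial $g(\overline{h(x)}, Y)$ is separable, as $\overline{h(x)}$ is transcendental.
  By Hensel's Lemma, it has a root in $K$ if and only if $\tilde g(h(x),Y)$ has a root in $E$.
  Hence $g \in \mathcal G(\Theta_h)$ if and only if the system
  \[ \tilde g(h(X), Y_0) = 0, \qquad Y_l^n = 1 + pw_l(X)^n \quad (l = 1,2,3) \]
  has a solution in $E$.
  The $X$-coordinate of any solution lies in $D_h$, so it is transcendental.

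  The system defines a finite \'etale algebra over $\Q(X)$.
  We can compute a primitive element for this algebra whose characteristic polynomial $H$ lies in $\Z[X,Y]$.
  We can then compute $0 \neq d \in \Z[X]$ such that the $w_l$ lie in $\Q[X,1/d]$, and such that the system and the equation $H = 0$ define isomorphic algebras over this ring.
  So the system is solvable in $E$ if and only if $H$ has a zero $(x,y)$ in $E$ with $d(x) \neq 0$.
  Now apply \eqref{eq:inequality}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro-valued}]
  Let $F$ be the fraction field of the ring of Witt vectors over $K$, so that $E/F$ is totally ramified of degree $e$.
  By the Ax--Kochen--Ershov principle for unramified fields (see \cite{AJ}), the theory of the valued field $F$ is axiomatised as follows:
  the valuation is henselian, the value group is a $\Z$-group with least positive element $v(p)$, and the residue field is a model of $T_0$.
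  So $F$ is decidable.
  Any uniformiser generates $E$ over $F$, so (1) implies (2) by Remark \ref{rem:algebraic}.
  Clearly (2) implies (3), and (3) implies (4).

  If (1) fails, take $h$ as in Lemma \ref{lem:structure}.
  Then $\mathcal G(\Theta_h)$ is undecidable by Theorem \ref{thm:K}(2) or (3).
  So $\Htwo(E)$ is undecidable by Lemma \ref{lem:lifting}.

  Next, given $e \geq 2$, we construct a field $E$ for which (1) fails.
  We use that integral elements of $E$ which are algebraic over $\Q$ have residue in $\F_p$.
  If $p \nmid e$, choose $t \in K^\times \setminus \F_p^\times(K^\times)^e$ by Remark \ref{rem:nonconstant}, and a lift $\tau \in F$.
  In $E = F(\sqrt[e]{p\tau})$, every uniformiser $x$ satisfies $\overline{x^e/p} \in t(K^\times)^e$, so it is transcendental.

  If $p \mid e$, let $\tau \in F$ lift any $t \in K \setminus \F_p$, and let $E = F(x_0)$ with $x_0^e = p(1 + \tau x_0)$.
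  Suppose that $x$ is an algebraic uniformiser.
  Then $\overline{x/x_0}^{\,e} = \overline{x^e/p} \in \F_p$, so $\overline{x/x_0} \in \F_p$.
  After multiplying $x$ by an integer, we may assume $x = x_0(1+z)$ with $v(z) \geq 1$.
  As $p \mid e$, we have $(1+z)^e \equiv 1 \pmod{x_0^2}$.
  Thus the algebraic element $(x^e/p - 1)/x$ has residue $t$, a contradiction.

  For the last assertion we argue as in \cite{Dittmann}.
  The relative algebraic closure of $\Q_p$ in $E$ has residue field $\F_p$ and ramification index at most $e$, so it is a finite extension of $\Q_p$.
  It is therefore decidable \cite[Corollary 5.3]{PR}, and the same polynomials in $\Q[X]$ have zeroes in it as in $E$.
\end{proof}

\begin{remark}
  Lemmas \ref{lem:structure} and \ref{lem:lifting} use completeness only through Hensel's Lemma.
  They hold, with the same proofs, for finitely ramified henselian fields with residue field $K$, where a uniformiser is an element of least positive value.
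  So $\Htwo(E)$ is undecidable for every such field without an algebraic uniformiser, whatever its value group.
\end{remark}

\begin{remark}
  The only property of the decidable sets used in Theorem \ref{thm:K} is that there are countably many of them.
  Keeping the same decidable theory $T_0$, we can therefore choose $K$ such that none of the undecidable sets $\Htwo(E)$ and $\Htwo(L)$ in Theorems \ref{thm:intro-valued} and \ref{thm:intro-finite} is arithmetical, or such that none is computable from a given oracle.
  We do not claim that $K$ can be given a computable presentation.
\end{remark}

\begin{remark}
  Anscombe, Dittmann and Jahnke \cite{ADJ} proved that the existential theory of a finitely ramified henselian field is determined by the positive existential theory of its residue field with one extra predicate.
  This predicate is definable in the residue field with parameters.
  Lee and Lee \cite[Theorem 4.9]{LeeLee} give a criterion for existential decidability in terms of a higher residue ring.
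  Theorem \ref{thm:intro-valued} shows that for no $e \geq 2$ can this additional information be replaced by the full theories of the residue field, the value group and the algebraic part.
  In particular, it strengthens the answer given in \cite{Dittmann} to the question of \cite[Remark 7.6]{AF}.
\end{remark}

\begin{remark}
  It matters that the excluded curves are defined over $\F_p$, since this is what makes fact (c) available.
  Szachniewicz and Ye \cite[Section 8]{SY} show that in positive characteristic the theory of fields excluding a curve which is not defined over a finite field can fail to have a model companion.
\end{remark}

\end{document}
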